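\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=cyan,linkcolor=magenta]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{dproblem}{Decision Problem}
\newtheorem{statement}{}[theorem]
\newcommand{\J}{\mathcal{J}}
\newcommand{\prism}{\overline{C_6}}
\newcommand{\Zbar}{\overline{Z}}

\title{Seymour graphs: a bounded characterization\\ and planar recognition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set $F$ of edges is a \emph{join} if no cycle has more edges in $F$ than outside it. A graph is \emph{Seymour} if each of its joins $F$ admits $|F|$ disjoint cuts, each containing exactly one edge of $F$. Seymour [\emph{Proc.\ London Math.\ Soc.}, 1981] proved this for bipartite graphs. A plane graph has the property precisely when, in its dual, the cut condition guarantees edge-disjoint paths for every choice of demand edges. Ageev, Kostochka and Szigeti [\emph{J.\ Graph Theory}, 1997] placed the recognition of Seymour graphs in $\mathsf{co}$-$\mathsf{NP}$. Ageev, Benchetrit, Seb\H{o} and Szigeti [\emph{IPCO}, 2011] characterized them by means of `factor-contractions'. Neither result gives a polynomial time algorithm, even in the planar case.

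We settle the planar case: planar Seymour graphs can be recognized in polynomial time. The same holds on every fixed surface and, more generally, whenever a fixed apex graph is excluded as a minor.

We adapt the recursion along barriers that Joshi, Diwan, Raghul and Kothari used for $\theta$-free matching covered graphs. It shows that an arbitrary graph fails to be Seymour if and only if it contains one of finitely many patterns, each made of odd paths and nested separations. In particular, a bounded number of factor-contractions always suffices.
\end{abstract}

\section{Introduction and summary of results}

Our graphs are finite and have no loops; parallel edges are permitted. Undefined terms from matching theory are as in Lucchesi and Murty \cite{lumu24}. For a set $X$ of vertices of a graph $G$, we write $\partial(X)$ for its cut, $\overline{X}$ for its complement, and $N(X)$ for the set of its neighbors outside $X$; also, $N[X]:=X\cup N(X)$. The graph $G/X$ arises by shrinking $X$ to one vertex. A path is \emph{odd} or \emph{even} according to its number of edges. A \emph{bisubdivision} of a graph replaces each edge by an odd path. The cubic graph of order two is $\theta$, and $\prism$ is the triangular prism.

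A set $F\subseteq E(G)$ is a \emph{join} if $|C\cap F|\leqslant|C-F|$ for every cycle $C$. A \emph{complete packing} for $F$ consists of $|F|$ pairwise disjoint cuts, each with exactly one edge in $F$. The graph is \emph{Seymour} if every join has a complete packing. For connected graphs, this means that the minimum size of a $T$-join equals the maximum number of disjoint $T$-cuts for every even set $T$ of vertices. The name comes from the following result \cite{seym81}.

\begin{theorem}{\sc[Seymour's Theorem]}\newline
Every bipartite graph is Seymour.
\end{theorem}

On the other hand, a perfect matching of $K_4$ is a join without a complete packing.

\subsection{The recognition problem and plane multiflows}\label{sec:problem}

Seymour's motivation was a routing problem. Designate some edges of a connected plane graph $G$ as \emph{demands}. A \emph{routing} joins the ends of each demand by a path of the remaining edges, so that these paths are edge-disjoint. A necessary condition for a routing is the \emph{cut condition}: no cut has more demands than other edges. In the dual graph, the cut condition says that the demands form a join, and a routing exists precisely when this join has a complete packing. Hence the dual is Seymour if and only if the cut condition is sufficient in $G$ for every set of demands. Deciding whether one given set of demands can be routed is $\mathsf{NP}$-complete, by a result of Middendorf and Pfeiffer \cite{mipf93}.

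The recognition of Seymour graphs is listed in the Egres Open collection \cite{egres}; see also \cite{abss11}. We are concerned with the case to which the above interpretation applies.

\begin{dproblem}\label{dp}
Given a planar graph, decide whether it is Seymour.
\end{dproblem}

Series-parallel graphs are Seymour, and Gerards \cite{gera92} found a common generalization of these and the bipartite ones. Ageev, Kostochka and Szigeti \cite{aks97} proved a conjecture of Seb\H{o} that gives a $\mathsf{co}$-$\mathsf{NP}$ characterization of all Seymour graphs. The closest result to ours is a refinement of it, for which we need two definitions.

A set $X$ of vertices is \emph{factor-critical} if $G[X]-v$ has a perfect matching for each $v\in X$; single vertices qualify. The \emph{factor-contraction at} such a set $X$ is the graph $G/N[X]$. Ageev, Benchetrit, Seb\H{o} and Szigeti \cite{abss11} proved the following.

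\begin{theorem}{\sc[Factor-contraction Theorem]}\label{abss}\newline
A graph is not Seymour if and only if some (possibly empty) sequence of factor-contractions turns it into a graph that has a nonbipartite matching covered subgraph.
\end{theorem}

By a theorem of Lov\'asz \cite{lova83}, that subgraph may be taken to be a bisubdivision of $K_4$ or of $\prism$.

Theorem~\ref{abss} bounds neither the number of contractions nor the sizes of the contracted sets. There is a further difficulty. Subdivide once each of the three edges at a vertex $v$ of $K_4$. The resulting graph is not Seymour, since the factor-contraction at $v$ gives back $K_4$. However, it becomes Seymour when $v$ is joined to a vertex of the triangle. An algorithm must therefore search for a subgraph and, at the same time, certify that certain edges are absent.

To our knowledge, no polynomial time algorithm for Decision Problem~\ref{dp} has been published. We prove that there is one. An \emph{apex graph} is one that can be made planar by deleting a vertex.

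\begin{theorem}{\sc[Main Theorem]}\label{main}\newline
For each fixed apex graph $A$, there is a polynomial time algorithm that decides whether a given graph with no $A$-minor is Seymour.
\end{theorem}

Taking $A=K_5$ solves Decision Problem~\ref{dp}. The theorem also covers each fixed surface, since the graphs embeddable in it exclude $K_{3,t}$ for some $t$. We make no claim about the complexity of recognition in arbitrary graphs. The degree of our polynomial is very large, and one of our tools (Theorem~\ref{lrsz}) proves the existence of an algorithm nonconstructively.

\subsection{Our characterization of non-Seymour graphs}

Our starting point is the work of Joshi, Diwan, Raghul and Kothari \cite{jdrk} on $\theta$-free matching covered graphs. They recurse on the fragments of a barrier rather than across an arbitrary tight cut. Two facts make this possible. A conformal bisubdivision of a bicritical cubic graph has all its branch vertices, except at most one, in a single fragment. Also, three edges leaving a fragment can be completed to a bisubdivision of $\theta$ on the other side.

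In a factor-contraction, $N(X)$ plays the part of a barrier and $X$ that of an odd component. We run a recursion of the same kind on three edges that enter a contracted set. The difference is that the barrier cannot be forgotten afterwards, because it records which edges are absent.

\subsubsection{Fences and frames}

Let $\J$ be the family of cubic graphs obtained from $\theta$ by repeatedly replacing a vertex by a triangle. Its smallest members are $\theta$, $K_4$ and $\prism$. Let $H$ be a subgraph of $G$ that is a subdivision of some $J\in\J$. We identify the vertices of $J$ with the \emph{branch vertices} of $H$. The paths of $H$ that represent the edges of $J$ are its \emph{threads}.

A \emph{fence} for $H$ is a partition $(Y,B,Y')$ of $V(G)$ such that:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item no edge of $G$ joins $Y$ and $Y'$, and
\item $B\cap V(H)$ consists of three vertices, called \emph{posts}; they are interior to three different threads, and each has one of its neighbors in $H$ in $Y$ and the other in $Y'$.
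\end{enumerate}
We call $Y$ and $Y'$ the \emph{sides} and $B$ the \emph{middle}. The three threads with posts correspond to a $3$-cut of $J$, the \emph{cut of the fence}. Two fences are \emph{nested} if the union of the middle and one side of the first lies in a side of the second. Taking complements shows that this relation is symmetric.

Given pairwise nested fences, their posts divide the threads into \emph{segments}. A \emph{weak frame} consists of $H$ and a (possibly empty) set of pairwise nested fences such that every segment is odd. It is a \emph{frame} if $J\neq\theta$. For instance, the subdivided $K_4$ above is a frame with one fence, whose posts are the three subdivision vertices.

Throughout the paper, $w:=3^9$. The next result holds for all graphs.

\begin{theorem}{\sc[Characterization by Frames]}\label{frames}\newline
For a graph $G$, the following are equivalent:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
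\item $G$ is not Seymour,
\item $G$ has a frame, and
\item $G$ has a frame with at most $w$ branch vertices and at most $w$ fences, no two of which have the same cut.
\end{enumerate}
\end{theorem}

\subsubsection{Searching for a frame}

A frame is \emph{$L$-elementary} if it has at most $w$ branch vertices and either no fence, or just one fence, a side of which contains at most $L$ vertices of $H$. Such frames are easy to detect (Lemma~\ref{test}). A set $X\subseteq V(G)$ is \emph{$\ell$-rich} if some path of $G[X]$ has at least $\ell$ edges that lie on odd cycles of $G[X]$. Rich sets are the only obstacle to an exhaustive search.

\begin{theorem}{\sc[Small Contractions or Rich Sets]}\label{dichotomy}\newline
Let $\ell\geqslant1$ and $L:=2w(\ell+2)$. If $G$ is not Seymour, then at least one of the following holds:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $G$ has two disjoint $\ell$-rich sets, or
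\item at most $w$ factor-contractions, each at a set of at most $L$ vertices, turn $G$ into a graph with an $L$-elementary frame.
\end{enumerate}
\end{theorem}

A graph is \emph{$(s,c)$-unbreakable} if its vertex set has no partition $(U,S,U')$ with $|S|\leqslant c$, with $|U|,|U'|>s$, and with no edge between $U$ and $U'$. In unbreakable graphs that exclude an apex minor, two rich sets produce an obstruction of the simplest kind.

\begin{theorem}{\sc[Two Rich Sets]}\label{rich}\newline
For each apex graph $A$ and each $s\geqslant 1$, there is a number $t$ with the following property. Let $G$ be a connected $(s,5)$-unbreakable graph with no $A$-minor and with treewidth at least $t$. If $G$ has two disjoint $(6s+7)$-rich sets, then at most six factor-contractions at single vertices turn it into a graph that contains a bisubdivision of $K_4$ or of $\prism$.
\end{theorem}

\subsection{Consequences of our results}

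The first consequence sharpens Theorem~\ref{abss} for all graphs.

\begin{corollary}\label{few}
Every graph that is not Seymour can be turned, by at most $w$ factor-contractions, into a graph that has a nonbipartite matching covered subgraph.
\end{corollary}

The second is the dual form of Decision Problem~\ref{dp}.

\begin{corollary}\label{flows}
One can decide in polynomial time whether, in a given connected planar graph, every set of demands that satisfies the cut condition has a routing.
\end{corollary}

The last one concerns two classes for which the nonconstructive step is not needed.

\begin{corollary}\label{classes}
Seymour graphs can be recognized in linear time among graphs of bounded treewidth, and in polynomial time among graphs with no two vertex-disjoint odd cycles.
\end{corollary}

\subsection{Organization of this paper}

Section~\ref{sec:frames} establishes Theorem~\ref{frames}. Section~\ref{sec:main} proves Theorems~\ref{dichotomy} and~\ref{rich} and combines them into the Main Theorem. The three corollaries are deduced in Section~\ref{sec:cons}.

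\section{Proof of the characterization by frames}\label{sec:frames}

Lov\'asz showed that a graph is factor-critical if and only if it can be built from one vertex by adding odd ears, open or closed; see \cite[Section 5.5]{lopl86}. Thus factor-criticality survives bisubdivision and the addition of an odd ear. Moreover, a nontrivial factor-critical graph has an odd cycle whose shrinking leaves a factor-critical graph.

Any two vertices of a factor-critical graph are joined by an even path: take the symmetric difference of matchings that miss them. In particular, each edge of such a graph lies on an odd cycle.

\subsection{The family $\J$}

Fix a construction of $J\in\J$ from $\theta$. Each vertex that occurs in the construction is eventually expanded into a set of vertices of $J$, which we call a \emph{node}. There are two \emph{top} nodes. Each node with more than one vertex is partitioned into three \emph{children}. We say that $J$ is \emph{rooted at} $z$ if it has a construction in which $z$ is a vertex of $\theta$ that is never replaced.

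\begin{proposition}\label{family}
Each $J\in\J$ is $3$-edge-connected and bicritical. Every $3$-cut of $J$ is the cut of a node. If $\partial(W)$ is a $3$-cut, then $J/W\in\J$ and $J[W]$ is factor-critical.
\end{proposition}

\begin{proof}
Replacing a vertex by a triangle is a splicing with $K_4$. It preserves $3$-edge-connectivity and bicriticality \cite[Proposition 5.14]{lumu24}.

Trivial cuts are cuts of nodes. A nontrivial $3$-cut does not split the triangle created last; otherwise, moving a vertex of that triangle to the other shore would give a cut with at most two edges. So it is a $3$-cut of the previous graph in the construction, and the second claim follows by induction.

Shrinking a node, or the complement of a node, gives a graph that is built by a part of the same construction. Thus $J/W$ and $J/\overline{W}$ lie in $\J$. Finally, $J[W]$ is the bicritical graph $J/\overline{W}$ with one vertex deleted, so it is factor-critical.
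\end{proof}

The next lemma is our substitute for the statement of \cite{jdrk} that a claw extends to a bisubdivision of $\theta$. That triangles must be allowed is familiar from the $K_4$-decorations of Kothari, Lee, Lucchesi and da Silva \cite{klls}.

\begin{lemma}\label{claw}
Add to a factor-critical graph a new vertex $z$ and three edges at $z$. The resulting graph contains a bisubdivision of a member of $\J$ rooted at $z$.
\end{lemma}

\begin{proof}
If the factor-critical graph is trivial, we get $\theta$. Otherwise, shrink an odd cycle $C$ so that it stays factor-critical, and apply induction. If the shrunk vertex is not used, we are done. If it is a subdivision vertex, replace it by an even arc of $C$, possibly of length zero.

Suppose that it is a branch vertex, whose three edges end at $y_1,y_2,y_3\in V(C)$. If these vertices divide $C$ into three odd arcs, insert all of $C$; this replaces a vertex by a triangle. Otherwise, either two of them coincide or exactly two of the three arcs are even. In both cases, some $y_i$ is joined to the other two by even arcs that share only $y_i$, and we insert these arcs.
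\end{proof}

\subsection{Recursing along a rim: a proof that (i) implies (ii)}

Fix a sequence of factor-contractions that starts with $G$. Each vertex of each graph in the sequence stands for a subset of $V(G)$, called a \emph{cluster}.

Let the cluster $Z$ be created by the factor-contraction at $X$. The clusters in $X$ are its \emph{kernel clusters}, and their union $Y$ is its \emph{kernel}. The clusters in $N(X)$ are its \emph{rim clusters}. Then $N_G(Y)\subseteq Z$, and every rim cluster has a neighbor in $Y$. A vertex of a cluster is \emph{exposed} if it has a neighbor outside that cluster. An exposed vertex of $Z$ lies in a rim cluster, and is exposed in it.

\begin{lemma}\label{even}
Let $q$ be an exposed vertex of a cluster $Z$, and let $W$ be a nonempty set of exposed vertices of $Z$. Then $G[Z]$ has an even path from $W$ to $q$ that meets $W$ only in its origin.
\end{lemma}

\begin{proof}
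We use induction along the sequence; single vertices are trivial. Let $D$ be the rim cluster that contains $q$. If $D$ meets $W$, apply induction in $D$.

Otherwise, let $D'$ be a rim cluster that meets $W$. Choose an edge $f'$ from $D'$ to the kernel, and an edge $f$ from the kernel to $D$. Since $X$ is factor-critical, an even path of kernel clusters leads from $f'$ to $f$. By induction, each of these clusters can be crossed by an even path of $G$. Also by induction, $D'$ has an even path from $W$ to $f'$ that meets $W$ only in its origin, and $D$ has an even path from $f$ to $q$. Neither $D$ nor the kernel meets $W$, so the concatenation is as required.
\end{proof}

Consequently, a path or cycle in a graph of the sequence \emph{lifts} to a path or cycle of $G$. The lift contains the same edges, stays within the same clusters, and has the same parity.

\begin{lemma}{\sc[Recursing along a Rim]}\label{rim}\newline
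Let $Z$ be a cluster, and let $e_1,e_2,e_3$ be distinct edges of $\partial(Z)$. Denote the shrunk vertex of $G/\Zbar$ by $z$. Then $G/\Zbar$ has a weak frame that uses $e_1,e_2,e_3$ and whose underlying member of $\J$ is rooted at $z$.
\end{lemma}

Before the proof, we explain how such weak frames are combined. Let $H'$ be a bisubdivision of a member of $\J$ whose vertices, apart possibly from a root, are disjoint clusters for which the lemma holds. To \emph{expand} $H'$, lift its threads, and replace each branch cluster $D$ by a weak frame for its three edges, with the root of that weak frame removed. Extend each fence of that weak frame by placing everything outside $D$ in the side that contained the root.

The result is a weak frame. Indeed, rootedness ensures that its underlying graph lies in $\J$. Fences from different clusters are nested, because the middle and one side of each lie in its own cluster. Each new segment is an odd path that has been prolonged at each end by a path of even length.

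\begin{proof}[Proof of Lemma~\ref{rim}]
If $Z$ is a single vertex, take $\theta$. Otherwise, let $Y$ be the kernel. Let $q_i$ be the end of $e_i$ in $Z$, and let $D_i$ be the rim cluster that contains $q_i$. If $D_1=D_2=D_3$, apply induction to $D_1$.

Next, suppose that $D_1=D_2\neq D_3$. Choose an edge $f$ between $Y$ and $D_1$. As in the proof of Lemma~\ref{even}, there is an odd path that starts with $e_3$, passes through $D_3$ and $Y$, and ends with $f$. Apply induction to $D_1$ with the edges $e_1,e_2,f$, and then replace $f$ by this path.

Finally, suppose that the three clusters are distinct. By Lemma~\ref{even}, $D_i$ contains an even path $Q_i$ from some $t_i\in N(Y)$ to $q_i$ that meets $N(Y)$ only in $t_i$. Let $f_i$ be an edge from $t_i$ to $Y$. Apply Lemma~\ref{claw} to the factor-critical graph on the kernel clusters, with $f_1,f_2,f_3$ regarded as edges to $z$, and expand the result by induction. Then replace each $f_i$ by the path formed by $f_i$, $Q_i$ and $e_i$.

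Add the fence with middle $N(Y)$ and one side $Y$. Its posts are $t_1,t_2,t_3$. It is nested with each earlier fence, since the middle and one side of that fence lie in $Y$. The segments that end with the edges $f_i$ are odd, as are the new segments $Q_i+e_i$.
\end{proof}

If $G$ is not Seymour, Theorem~\ref{abss} provides a bisubdivision of $K_4$ or of $\prism$ whose vertices are clusters. Expanding it gives a frame of $G$. Thus (i) implies (ii).

\subsection{Shrinking a leaf: a proof that (ii) implies (i)}

A \emph{leaf} of a frame is a set that is minimal, under inclusion, among the sides of its fences. Each side contains a leaf, so a frame with a fence has two disjoint leaves.

\begin{lemma}\label{leaf}
Let $(Y,B,Y')$ be a fence of a frame, where $Y$ is a leaf, and let $W:=V(J)\cap Y$. Then $V(H)\cap Y$ has a factor-critical subset $X$ that meets each thread in a subpath or not at all, and that has the following property. If $Y'$ contains more than one branch vertex, then $G/N[X]$ has a frame with underlying graph $J/W$ and one fence fewer, the remaining fences having the same cuts as before.
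\end{lemma}

We call $X$ a \emph{core} of the leaf.

\begin{proof}
Since $Y$ is a leaf, $Y\cup B$ lies in one side of every other fence. In particular, $Y$ contains no posts. Hence $W$ and the threads with both ends in $W$ form a bisubdivision $H_0$ of $J[W]$, which is factor-critical by Proposition~\ref{family}. The rest of $H$ within $Y\cup B$ consists of three odd paths from $W$ to the posts. Call them the \emph{legs}.

Let $X$ be maximal among the factor-critical sets that consist of $V(H_0)$ and an initial part of even length of each leg. On the $i$-th leg, let $v_i$ be the last vertex that lies in $N(X)$.

We claim that $v_i$ is at odd distance from $W$ along the leg. Otherwise, the part of the leg from its last vertex in $X$ to $v_i$, followed by an edge from $v_i$ to $X$, is an odd ear. Adding this ear contradicts the maximality of $X$. Hence the part of the leg from $v_i$ to the post is even.

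Now shrink $N[X]$, which is a subset of $Y\cup B$. Keep the part of $H$ in $Y'$, together with the three paths that lead to it from $v_1,v_2,v_3$ along their threads. This is a subdivision of $J/W$, and the shrunk vertex is one of its branch vertices. Each segment at that vertex is an even path followed by an old segment, so it is odd. The other fences survive, because $N[X]$ lies in one side of each. Lastly, $J/W\neq\theta$ if $Y'$ contains more than one branch vertex.
\end{proof}

Of two disjoint leaves, at least one has more than one branch vertex on its opposite side, since $J\neq\theta$. So we may apply Lemma~\ref{leaf} until no fence remains. We then have a bisubdivision of a member of $\J$ other than $\theta$, which is a nonbipartite matching covered graph. By Theorem~\ref{abss}, (ii) implies (i).

\subsection{Bounding the frame: a proof that (ii) implies (iii)}

Choose a frame with as few branch vertices as possible and, subject to that, as few fences as possible. Because the fences are nested, their posts occur along a thread in the order of inclusion of the sides that contain its origin.

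If several fences have the same cut, then two of them have consecutive posts on each of the three threads. Discarding these two merges three odd segments into one on each of those threads, contrary to our choice. So the cuts are distinct. Fix a construction of $J$, and use Proposition~\ref{family} to assign to each fence a node with the same cut.

Suppose that there are ten nodes $W_0\subset W_1\subset\dots\subset W_9$, each a child of the next. For $0\leqslant i\leqslant8$, call a fence \emph{$i$-inner} if its node is a subset of $W_i$. Traverse each of the three threads that leave $W_i$, starting from its end in $W_i$. The posts of $i$-inner fences come before all other posts. Define the \emph{$i$-exit} of the thread to be the last of these posts, or the starting branch vertex if there is none.

For $i<8$, one of the threads that leave $W_i$ also leaves $W_{i+1}$. The other two enter the two siblings of $W_i$, each of which induces a connected subgraph of $J$. Hence $H$ has three paths from the $i$-exits to the $(i+1)$-exits: one along the common thread, and one through each sibling. Concatenating these gives three \emph{strands} from the $0$-exits to the $8$-exits, which are disjoint except possibly at their origins.

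For each $i$, record the parities of the lengths of the three strands up to the $i$-exits. There are nine indices and eight possible records. So, for some $i<j$, all three strands have even length between the $i$-exits and the $j$-exits.

Delete everything of $H$ that lies between the $i$-exits and the $j$-exits, except for the strands. Discard the fences that are $j$-inner but not $i$-inner. The remaining subgraph is a subdivision of the graph $J'\in\J$ obtained by giving $W_j$ the expansion of $W_i$. Since $W_j$ is not a top node, $J'\neq\theta$. The remaining fences keep their posts. Each new segment is an even part of a strand followed by an old segment, so it is odd. This is a frame with fewer branch vertices, a contradiction.

Thus every chain of nodes has at most nine members, and there are at most $2(1+3+\dots+3^8)<w$ nodes. This bounds the numbers of branch vertices and of fences. Since (iii) obviously implies (ii), Theorem~\ref{frames} is proved.

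\section{Proof of the Main Theorem}\label{sec:main}

We use two standard facts about blocks. A path with both ends in a block lies in that block. In a nonbipartite block, any two distinct vertices are joined by paths of both parities, and each edge lies on an odd cycle.

\subsection{Dealing with small leaves: a proof of Theorem~\ref{dichotomy}}

Consider a frame with at most $w$ branch vertices. It has at most $2w$ threads. If a core has more than $L$ vertices, then it contains more than $\ell+2$ consecutive vertices of some thread. It is then $\ell$-rich, since each edge of a factor-critical graph lies on an odd cycle. Note also that, by lifting paths and cycles, disjoint $\ell$-rich sets in a factor-contraction of $G$ give disjoint $\ell$-rich sets in $G$.

One situation needs separate treatment, because shrinking one of its two leaves would leave only $\theta$.

\begin{lemma}\label{onefence}
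Suppose that $G$ has a frame with at most $w$ branch vertices and a single fence $(Y_0,B,Y_1)$, where $Y_0$ contains exactly one branch vertex. Choose such a frame with $|V(H)|$ minimum and, subject to that, with $|V(H)\cap Y_1|$ minimum. Then every edge of $H$ with both ends in $Y_1$ lies on an odd cycle of $G[V(H)-Y_0]$.
\end{lemma}

\begin{proof}
Let $H_0$ be the union of the threads with both ends in $Y_1$. It is a bisubdivision of $J$ minus a vertex, so it is $2$-connected and nonbipartite. This settles the edges of $H_0$.

Let $u_0u_1\dots u_k$ be one of the three legs, where $u_0\in V(H_0)$, the vertex $u_k$ is a post, and $k$ is odd. Each edge of this leg, except the last, is incident with some $u_i$ where $i$ is odd and $i<k$. Fix such an $i$, and let
\[S:=(V(H)\cap Y_1)-\{u_i,\dots,u_{k-1}\}.\]

Suppose that no $u_j$ with $j>i$ has a neighbor in $S$. Then the fence with side $S$ and middle $N(S)$ has $u_i$ as a post in place of $u_k$, and all segments remain odd. This contradicts our choice. So there is an edge $xu_j$ with $x\in S$ and $j>i$.

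If $x=u_h$ for some $h<i$, then the cycle $u_h\dots u_ju_h$ is odd. Otherwise, using $xu_j$ in place of $u_h\dots u_j$ would give a smaller frame. If $x$ is not on this leg, follow the leg from $u_0$ to $u_j$, move to $x$, and, if $x\notin V(H_0)$, return to $H_0$ along the leg of $x$. This is an ear of $H_0$ with distinct ends, so its union with $H_0$ is $2$-connected and nonbipartite. In both cases, the two edges of the leg at $u_i$ lie on odd cycles of $G[V(H)-Y_0]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dichotomy}]
Take a frame as in Theorem~\ref{frames}(iii), and let $f$ be its number of fences. We show, by induction on $f$, that either (i) holds or (ii) holds with at most $f$ contractions. If $f=0$, the frame is elementary.

First suppose that $f=1$ and that some side contains just one branch vertex. Choose the frame as in Lemma~\ref{onefence}, and let $X_0$ be a core of $Y_0$. If $|X_0|\leqslant L$, then Lemma~\ref{leaf} gives (ii). If $|V(H)\cap Y_1|\leqslant L$, then the frame is elementary. Otherwise, $X_0$ is $\ell$-rich, and some thread has more than $\ell+2$ consecutive vertices in $Y_1$. By Lemma~\ref{onefence}, the set $V(H)-Y_0$ is $\ell$-rich as well, and (i) holds.

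In the remaining case, take two disjoint leaves. We claim that the side opposite to each contains more than one branch vertex. Indeed, every other fence has a side within that opposite side. If the latter had only one branch vertex, then all fences would have the same cut, whence $f=1$ and we would be in the previous case.

If one of the two leaves has a core with at most $L$ vertices, apply Lemma~\ref{leaf} and induction. Otherwise, their cores are disjoint $\ell$-rich sets.
\end{proof}

\subsection{Handling rich sets: a proof of Theorem~\ref{rich}}

We need two known results. The first is a consequence of a theorem of Fomin, Golovach and Thilikos \cite{fgt11}, who show that such graphs contract to a triangulated grid.

\begin{theorem}\label{fgt}
For each apex graph $A$, there is a constant $c_A$ with the following property. The vertex set of a connected graph with no $A$-minor and treewidth at least $c_Ak$ has a partition into connected sets $B_{ij}$, $1\leqslant i,j\leqslant k$, such that:
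\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item sets that are adjacent in the $k\times k$ grid are joined by an edge, and
\item if $1<i,j<k$, then every neighbor of $B_{ij}$ lies in one of the eight sets around it.
\end{enumerate}
\end{theorem}

The second is a special case of a lemma of Geelen, Gerards, Reed, Seymour and Vetta \cite{ggrsv09}.

\begin{theorem}\label{oddpaths}
Let $\Pi$ be a set of vertices of a graph. Either there are two disjoint odd paths with ends in $\Pi$, or some set of at most two vertices meets every odd path with ends in $\Pi$.
\end{theorem}

For convenience, we restate our goal with the constants that we use. Let $\sigma:=s+100$, $p:=\sigma+10$ and $q:=\sigma+6p$. Choose $k$ so large that the interior of the $k\times k$ grid contains six disjoint $q\times q$ squares and a subdivision of $K_4$, arranged as follows: the branch vertices avoid the squares, and each thread uses an edge of its own square and avoids the other five.

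\begin{proposition}\label{gridprop}
Theorem~\ref{rich} holds with $t:=c_Ak$.
\end{proposition}

\begin{proof}
Call the sets given by Theorem~\ref{fgt} \emph{cells}, and identify a set of cells with its union. An edge is \emph{crossing} if its ends lie in different cells. The $r$-th \emph{ring} around a square consists of the cells at distance $r$ from it in the maximum norm. An \emph{annulus} is a union of consecutive rings. Each ring that we use is connected and separates its inside from its outside.

A subdivision drawn in the grid \emph{lifts} to $G$. Choose a crossing edge for each edge of the drawing, and join their ends by a minimal tree inside each cell. All our drawings have maximum degree three, so the lift is a subdivision of the same graph.

\begin{statement}\label{st:block}
If $Q$ is a square or an annulus, then all crossing edges of $G[Q]$ lie in one block of $G[Q]$.
\end{statement}

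Let $u$ be a vertex in a cell $B$ of $Q$. The other cells of $Q$ together induce a connected graph, and each crossing edge has an end in it. So $u$ does not separate two crossing edges. This proves \ref{st:block}; we denote that block by $K(Q)$.

Suppose that $K(Q)$ is nonbipartite for each of the six squares $Q$. Lift the subdivision of $K_4$. Reroute each thread, between its first and last vertices in the block of its own square, so that it becomes odd. We obtain a bisubdivision of $K_4$, as desired.

Hence we may fix a $q\times q$ square $Q$ such that $K(Q)$ is bipartite. Let $\chi$ be a $2$-coloring of $K(Q)$, with values modulo $2$.

Let $I$ be any $\sigma\times\sigma$ square whose first ring lies in $Q$. For each of its columns $10,20,\dots,80$, choose an edge from the top cell of that column to the cell above. Four of the upper ends have the same color. We call these four the \emph{ports} of $I$, and denote their set by $\Pi(I)$. We say that $I$ is \emph{linked} if $G-I$ has two disjoint odd paths with ends in $\Pi(I)$.

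\begin{statement}\label{st:route}
If some such square $I$ is linked, then the conclusion of Theorem~\ref{rich} holds.
\end{statement}

Let the ports $a_1,\dots,a_4$ lie above the columns $x_1<\dots<x_4$. In $I$, draw the rectangle bounded by rows $10$ and $30$ and by columns $x_1$ and $x_4$. Join each $a_i$ to row $10$ along column $x_i$. The rest of the drawing depends on how the two odd paths pair the ports.
\begin{itemize}[itemsep=0pt]
\item If $a_1$ is paired with $a_3$, add nothing.
\item If $a_1$ is paired with $a_4$, add column $x_2+5$ between rows $10$ and $30$.
\item If $a_1$ is paired with $a_2$, add columns $x_1+5$ and $x_3+5$ between rows $10$ and $20$, and join them along row $20$.
\end{itemize}
Lift this drawing, using the chosen edges at the ports, and add the two odd paths. We get a subdivision $H$ of a graph $J$, which is $K_4$ in the first case and $\prism$ in the other two.

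Let $e_1,e_2$ be the edges of $J$ whose threads contain the two odd paths. In each case, $J-e_1-e_2$ has a $2$-coloring $\psi$ in which the two ends of each $e_i$ have the same color. The lifted drawing lies in $K(Q)$, and the ports have equal colors. Hence the thread of an edge $uv$ has length congruent modulo $2$ to $\chi(u)+\chi(v)$, except that the threads of $e_1$ and $e_2$ have the opposite parity.

The cells that contain branch vertices are at distance at least five from one another. If a branch vertex $v$ is adjacent to a vertex $u$ of $H$, then $u$ lies on the initial part of a thread at $v$. Both that part and the edge $vu$ lie in the bipartite block $K(Q)$. So we may shortcut the thread through $vu$ without changing its parity.

After all such shortcuts, $N[v]$ meets $H$ only in $v$ and its three neighbors in $H$. The sets $N[v]$ are pairwise disjoint. Thus the factor-contraction at $v$ shortens each thread at $v$ by one edge, and has no other effect on $H$. Perform it at each branch vertex $v$ with $\chi(v)\neq\psi(v)$. Then $\psi$ takes the place of $\chi$ in the above congruences, and every thread is odd. This proves \ref{st:route}.

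Now let $I$ be the central $\sigma\times\sigma$ square of $Q$. We may assume that $I$ is not linked. By Theorem~\ref{oddpaths}, some set $D\subseteq V(G)-I$ of at most two vertices meets every odd path of $G-I$ with ends in $\Pi(I)$. The square $Q$ contains $3p$ rings around $I$, so some annulus $R$ of $p$ of these rings avoids $D$. Let $K$ be the block of $G-D$ that contains $K(R)$.

\begin{statement}\label{st:bip}
The block $K$ is bipartite.
\end{statement}

Let $K^\circ$ be the block of $G-I-D$ that contains $K(R)$. At least two of the columns that lead from the ports up into $R$ avoid $D$. They contain disjoint paths from two ports to $K^\circ$. If $K^\circ$ were nonbipartite, these would extend to an odd path of $G-I-D$ between two ports. So $K^\circ$ is bipartite. Color it so as to agree with $\chi$ on the connected graph $K(R)$.

Let $U$ consist of the first ring of $R$ and everything inside it. All edges of $\partial(U)$ lie in $K(R)$. If $K$ were nonbipartite, one of these edges would lie on an odd cycle of $K$. The edges of $\partial(U)$ cut that cycle into paths with ends in $K(R)$. Each such path lies in $G[Q]$ or in $G-I-D$, and therefore in $K(Q)$ or in $K^\circ$. As the two colorings agree on $K(R)$, the cycle is even, a contradiction. This proves \ref{st:bip}.

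Let $X_1,X_2$ be the two disjoint $(6s+7)$-rich sets. Deleting $D$ from the path that witnesses the richness of $X_i$ removes at most four edges and leaves at most three subpaths. One of these has at least $2s+1$ edges that lie on odd cycles of $G[X_i]$. Let $f_i$ be a middle one among these edges, and let $O_i$ be an odd cycle of $G[X_i]$ through it. Deleting $f_i$ splits the subpath into two \emph{halves}, each with more than $s$ vertices.

The edge $f_i$ lies in $K$. Otherwise, $D$ and at most one further vertex would separate one of the halves from $K$. Since $K$ meets every cell of $R$, this would contradict unbreakability.

By \ref{st:bip}, the cycle $O_i$ must then meet $D$. Hence each of $X_1$ and $X_2$ contains exactly one vertex of $D$. It follows that $O_i$ meets $K$ in a path $M_i$, which contains $f_i$. Let $u_i$ and $v_i$ be the ends of $M_i$, and let $P_i$ be the other path of $O_i$ between them. The interior of $P_i$ avoids $K$ and contains a vertex of $D$. Its parity is opposite to that of every path of $K$ between $u_i$ and $v_i$.

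Choose a $\sigma\times\sigma$ square $I'$ that lies in $R$ together with its first five rings. The path $P_i$ has no edge in $K$, so it uses no crossing edge of $G[R]$. As it has a vertex outside $R$, it avoids $I'$ and the first four rings around $I'$.

\begin{statement}\label{st:link}
The graph $G-D-I'$ has four disjoint paths from $\{u_1,v_1,u_2,v_2\}$ to $\Pi(I')$.
\end{statement}

Otherwise, by Menger's Theorem, some set $S$ of at most three vertices meets all such paths. Let $W$ be the union of those components of $G-D-I'-S$ that meet $\{u_1,v_1,u_2,v_2\}$.

One of the first four rings around $I'$ avoids $S$. So does one of the four columns that lead from the ports of $I'$ up through these rings. This ring and this column form a connected set that contains a port. Hence $W$ lies outside the ring, and has no neighbor in $I'$. Thus $W$ is a union of components of $G-D-S$. Since $|D\cup S|\leqslant5$ and $|I'|>s$, unbreakability gives $|W|\leqslant s$.

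However, for some $i$, the set $S$ has at most one vertex in $X_i$. One of the two halves at $f_i$ avoids $S$, and it contains an end of $f_i$. That end is joined to $u_i$ or to $v_i$ in $M_i-S$. So the entire half lies in $W$, and $|W|>s$. This contradiction proves \ref{st:link}.

The four paths of \ref{st:link} have their ends in $K$, so they lie in $K$ and avoid the interiors of $P_1$ and $P_2$. With $P_1$ and $P_2$, they form two disjoint paths of $G-I'$ between ports of $I'$. The ports all have the same color in $K$, so both paths are odd. Therefore $I'$ is linked, and \ref{st:route} completes the proof.
\end{proof}

\subsection{The algorithm: a proof of Theorem~\ref{main}}

Kawarabayashi, Reed and Wollan \cite{krw11} (see also Huynh \cite{huyn09}) proved the following: for each fixed $r$, one can decide in polynomial time whether $r$ given pairs of vertices are joined by disjoint paths of prescribed parities.

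\begin{lemma}\label{test}
For each fixed $L$, one can decide in polynomial time whether a graph has an $L$-elementary frame.
\end{lemma}

\begin{proof}
There are finitely many choices for $J$. To find a frame without fences, try all choices of the branch vertices and of their incident edges in $H$. What remains is to find a bounded number of disjoint paths of prescribed parities.

If there is a fence, let $S$ be the set of vertices of $H$ in its small side. We may replace the fence by the one with side $S$ and middle $N(S)$. Try, in addition, all choices of the posts and of the part of $H$ on $S$ and the posts. What remains is the same kind of problem, in the graph obtained by deleting all vertices of $N[S]$ other than the posts.
\end{proof}

For fixed $L$, the \emph{$L$-search} tries every sequence of at most $w$ factor-contractions at sets of at most $L$ vertices, and applies Lemma~\ref{test} to each resulting graph. It takes polynomial time. If it finds a frame, then the input is not Seymour, by Theorems~\ref{frames} and~\ref{abss}.

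Below, `monadic second-order' refers to the logic with quantifiers over sets of vertices and sets of edges. By the theorems of Courcelle \cite{cour90} and Bodlaender \cite{bodl96}, each such sentence can be decided in linear time on graphs of bounded treewidth.

\begin{proposition}\label{mso}
Being Seymour is expressible by a monadic second-order sentence.
\end{proposition}

\begin{proof}
In Theorem~\ref{frames}(iii), there are finitely many choices for $J$ and for the arrangement of the posts on the threads. For each of them, quantify over the segments and over the three parts of each fence. Being an odd path with given ends is expressible, and so are the remaining conditions in the definition of a frame.
\end{proof}

Our last tool is due to Lokshtanov, Ramanujan, Saurabh and Zehavi \cite{lrsz18}.

\begin{theorem}{\sc[Reduction to Unbreakable Graphs]}\label{lrsz}\newline
For each monadic second-order sentence $\varphi$ and each $c$, there is a number $s$ with the following property. If $\varphi$ can be decided on $(s,c)$-unbreakable graphs of order $n$ in time $O(n^d)$, where $d>4$, then it can be decided on all graphs in time $O(n^d)$.
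\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
A frame is connected and has no parallel edges. So we may assume that the input is simple and connected. Let $\varphi$ state that a graph is connected, has no $A$-minor, and is not Seymour. By Proposition~\ref{mso}, this is a monadic second-order sentence.

Let $s\geqslant1$ be given by Theorem~\ref{lrsz} for $c=5$, and let $t$ be given by Theorem~\ref{rich}. Put $\ell:=6s+7$ and $L:=2w(\ell+2)$. It suffices to decide $\varphi$ in polynomial time on an $(s,5)$-unbreakable graph $G$.

Test whether $G$ is connected and has no $A$-minor \cite{rose95}; if not, $\varphi$ is false. If the treewidth of $G$ is less than $t$, use Courcelle's Theorem. Otherwise, run the $L$-search, and answer that $\varphi$ is true if and only if it finds a frame.

We have seen that a positive answer is correct. Conversely, suppose that $G$ is not Seymour. If outcome (ii) of Theorem~\ref{dichotomy} holds, the search succeeds. If outcome (i) holds, then Theorem~\ref{rich} gives at most six factor-contractions at single vertices that produce an elementary frame, so the search succeeds again.
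\end{proof}

\section{Consequences of our results}\label{sec:cons}

\begin{proof}[Proof of Corollary~\ref{few}]
Take a frame as in Theorem~\ref{frames}(iii), and apply Lemma~\ref{leaf} once for each of its fences.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{flows}]
Embed the graph in the plane and form its dual. Delete the loops of the dual, as they belong to no join and to no cut. By the duality described in Section~\ref{sec:problem}, it remains to decide whether the resulting planar graph is Seymour. Apply Theorem~\ref{main} with $A=K_5$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{classes}]
The first assertion follows from Proposition~\ref{mso} and Courcelle's Theorem. A graph with no two vertex-disjoint odd cycles has no two disjoint $1$-rich sets. By Theorem~\ref{dichotomy}, such a graph is not Seymour if and only if the $6w$-search finds a frame.
\end{proof}

\end{document}
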